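\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\Res}{Res}

\title[The average height of Heegner points]{The exact error exponent for the average height of Heegner points}
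\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Gross--Zagier formula, the height of a Heegner point of discriminant $d$ on an elliptic curve $E/\Q$ is given by a central derivative $L'_d(E,1)$. The sum of these derivatives over $|d|\leqslant Y$ has two main terms. We show, for every conductor $N$ and without smoothing, that the exact exponent of the remainder is $(1+\Theta)/4$, where $\Theta$ is the supremum of the real parts of the zeros of the Riemann zeta function. In particular the remainder is $O(Y^{1/2+\eps})$ and $\Omega_\pm(Y^{3/8})$, and it is $O(Y^{3/8+\eps})$ if and only if the Riemann hypothesis holds. For squarefree $N$ we also prove the uniform bound $O((NY)^{3/4+\eps})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Description of the problem}

The height of a Heegner point on an elliptic curve $E$ varies erratically with the discriminant, but its average is regular. For squarefree conductor $N$, G.~Ricotta and T.~Vidick (\cite[Th\'eor\`eme 4.1]{RV}) evaluated the smoothed first moment of $L'_d(E,1)$ over discriminants of size $Y$. Their formula has terms of size $Y\log Y$ and $Y$, but its error term exceeds the second of these. G.~Ricotta and N.~Templier (\cite{RT}) reduced the error to $O(N^{15/4+\eps}Y^{19/20+\eps})$. Later N.~Templier (\cite{Te}), and N.~Templier and J.~Tsimerman (\cite{TT}), obtained a power saving for each single $d$. Summing their estimate over $d$ gives no better than $Y^{3/4+\eps}$, even under the Lindel\"of hypothesis.

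We determine the true size of the error. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta$, and put $\vartheta:=(1+\Theta)/4$. Theorem \ref{main} says that, for every elliptic curve over $\Q$, the sum over odd fundamental discriminants satisfying the Heegner condition is
$$\sum_{|d|\leqslant Y}L'_d(E,1)=\alpha Y\log Y+\beta Y+O_{E,\eps}(Y^{\vartheta+\eps}),$$
and that $\vartheta$ cannot be replaced by any smaller number. No unproved hypothesis is used. A shorter argument (Theorem \ref{uniform}) improves both exponents of \cite{RT} uniformly in $N$.

The proof starts from an exact formula for the height. It refines the comparison with the Faltings height that is made to leading order in \cite[\S2]{Te}. Each spectral component of this formula satisfies a Hecke relation in $d$, and we use that relation to sieve for fundamental discriminants. The cuspidal components contribute $O(Y^{1/4+\eps})$. The zeros of $\zeta$ that fix the exponent come from the continuous spectrum.

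\section{Preliminaries}

Let $E/\Q$ have conductor $N$ and newform $f=\sum a_ne(nz)$, where $e(z):=e^{2\pi iz}$. Write $\mathfrak H$ for the upper half-plane, $\Gamma_0:=\Gamma_0(N)/\{\pm1\}$, $\nu:=[\mathrm{SL}_2(\Z):\Gamma_0(N)]$ and $(f,f):=\int_{\Gamma_0\backslash\mathfrak H}|f|^2dx\,dy$. Fix a parametrization $\Phi:X_0(N)\to E$ of degree $\delta$ with $\Phi(\infty)=O$, and put $\Omega_E:=8\pi^2(f,f)/\delta$. A superscript $(m)$ on an Euler product removes the factors at $p\mid m$.

Let $\D'$ be the set of negative integers congruent modulo $4N$ to the square of a unit, and $\D$ the set of its squarefree elements. We denote by $\kappa_N$ the density of $\D'$, so that $c_N:=2\kappa_N/\zeta^{(2N)}(2)$ is the constant of \cite{RV}. Each $d\in\D'$ has $2^{\omega(N)}$ \emph{roots}, that is, classes $r\bmod 2N$ with $r^2\equiv d\bmod 4N$.

\begin{definition}
For $d\in\D'$, the \emph{Heegner divisor} is $\mathcal Z_d:=\sum_Q|\mathrm{Stab}_{\Gamma_0}Q|^{-1}(z_Q)$. Here $Q=[q,B,C]$ runs over the $\Gamma_0$-classes of positive definite integral forms of discriminant $d$ with $N\mid q$, and $z_Q:=(-B+i\sqrt{|d|})/2q$. We write $\Tr_d\psi$ for the value on $\mathcal Z_d$ of a function $\psi$ on $\Gamma_0\backslash\mathfrak H$, and $y_d\in J_0(N)(\Q)\otimes\C$ for the class of $\mathcal Z_d-\deg(\mathcal Z_d)(\infty)$.
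\end{definition}

Let $d\in\D$, and let $h_d$, $\mathbb H_d$ and $\chi_d$ be the class number, Hilbert class field and character of $\Q(\sqrt d)$. If $d\neq-3$, then $\mathcal Z_d$ is the sum of the Heegner points of discriminant $d$, of which there are $h_d$ for each root. Their images $P_d$ under $\Phi$ all have the same absolute N\'eron--Tate height $\hat h$, taken with respect to the divisor $(O)$. Put $\hat h_{\mathbb H_d}:=2h_d\hat h$ and
$$L_d(E,s):=L^{(N)}(2s-1,\chi_d)\sum_{n\geqslant1}a_nr_d(n)n^{-s},$$
where $r_d(n)$ counts the principal ideals of norm $n$.

\begin{theorem}[Gross--Zagier \cite{GZ}]\label{gz}
For $d\in\D$, the function $(N|d|/4\pi^2)^s\Gamma(s)^2L_d(E,s)$ is entire, bounded in vertical strips and odd under $s\mapsto2-s$. If $d\ne-3$ then
$$L'_d(E,1)=\frac{2\Omega_E}{\sqrt{|d|}}\,\hat h_{\mathbb H_d}(P_d)=\frac{32\pi^2(f,f)}{\sqrt{|d|}}\cdot\frac{h_d\hat h(P_d)}{\delta}.$$
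\end{theorem}

\begin{theorem}[Gross--Kohnen--Zagier \cite{GKZ}, Borcherds \cite{Bo}; see also \cite{BO}]\label{gkz}
For every linear form $\ell$ on $J_0(N)(\Q)\otimes\C$ there is a holomorphic cusp form of weight $3/2$ whose $|d|$-th coefficient is $\ell(y_d)$ for all $d\in\D'$.
\end{theorem}

\begin{definition}
A function $\bc:\D'\to\C$, extended by zero, is a \emph{Hecke sequence} with eigenvalues $\lambda_p$ if, for all $p\nmid2N$ and $d\in\D'$,
\begin{equation}\label{hecke}
\bc(p^2d)=\left(\lambda_p-\frac1p\leg dp\right)\bc(d)-\frac1p\,\bc(d/p^2).
\end{equation}
\end{definition}

The Hecke correspondence $T_p$, of degree $p+1$, satisfies $T_p\mathcal Z_d=\mathcal Z_{p^2d}+\leg dp\mathcal Z_d+p\mathcal Z_{d/p^2}$ (see \cite{GKZ}). So if $T_p\psi=p\lambda_p\psi$, or $\ell\circ T_p=p\lambda_p\ell$, then $|d|^{-1/2}\Tr_d\psi$, or $|d|^{-1/2}\ell(y_d)$, is a Hecke sequence.

A third example comes from the $L$-series of D.~Zagier (\cite{Za}). Let $\mathcal X$ be the set of even primitive characters $\xi$ whose conductor $k_\xi$ satisfies $k_\xi^2\mid N$. If $N$ is squarefree then $\mathcal X=\{1\}$. Put
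$$W_h(d;q):=\sum_{\substack{B\bmod 2q\\ B^2\equiv d\bmod 4q}}e\left(\frac{hB}{2q}\right),\qquad \theta_\xi(d):=2^{-\omega(N)}\sum_{\text{roots }r}\bar\xi(r),\qquad L_\infty(s):=\pi^{-s/2}\Gamma\left(\frac{s+1}2\right).$$
For $d\in\D'$ and $\Re s>1$, define
\begin{equation}\label{defLambda}
\Lambda_{s,\xi}(d):=\theta_\xi(d)\,k_\xi^{s/2}L_\infty(s)\,|d|^{(s-1)/2}\times\frac{L(2s,\xi^2)}{L(s,\xi)}\sum_{q\geqslant1}\frac{\xi(q)W_0(d;q)}{q^s},
\end{equation}
and $\Lambda_s:=\Lambda_{s,1}$. The expression after the sign $\times$ is an Euler product $\prod_pL_p(\xi(p)p^{-s};d)$. Counting square roots gives
$$L_p(x;d)=\left(1-\leg dpx\right)^{-1}\ \text{ if }p^2\nmid d,\qquad L_p(x;p^2d)=1+px^2L_p(x;d).$$
Hence this product is $L(s,\xi\chi_d)$ for $d\in\D$, and $\Lambda_{s,\xi}$ is a Hecke sequence with
$$\lambda_p=\bar\xi(p)p^{s-1}+\xi(p)p^{-s}.$$
Let $\iota_\xi$ be the root number of $\xi$. For $d\in\D$, that of $\xi\chi_d$ is $\iota_\xi\xi(d)$, and $\xi(d)\theta_\xi(d)=\theta_{\bar\xi}(d)$. So $\Lambda_{s,\xi}(d)$ is entire and
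\begin{equation}\label{fe}
\Lambda_{s,\xi}(d)=\iota_\xi\Lambda_{1-s,\bar\xi}(d).
\end{equation}
By \eqref{hecke}, this extends to all $d\in\D'$.

We shall use four classical facts.
\begin{itemize}
\item[(F1)] If $g=\sum g_ne(nz)$ is a cusp form of weight $k$ and $\|g\|_\infty:=\sup y^{k/2}|g|$, then $\sum_{n\leqslant X}g_ne(nt)\ll\|g\|_\infty X^{k/2}\log2X$ for $X\geqslant1$, uniformly in real $t$ (\cite[\S5.2]{Iw1}).
\item[(F2)] If $\psi$ runs over the real primitive characters of conductor at most $M$, then
$$\sum_\psi\int_{-T}^T|L(\tfrac12+it,\psi)|^2dt\ll(MT)^{1+\eps},\qquad\sum_\psi|L(v,\psi)|^4\ll(M|v|)^{1+\eps}$$
for $T\geqslant1$, $\Re v\geqslant\frac12$ and $|v-1|\geqslant\frac14$ (M.~Jutila \cite{Ju}, D.~R.~Heath-Brown \cite{HB}).
\item[(F3)] For $A\geqslant1$ and $\Theta+2\eta\leqslant\Re z\leqslant5$, one has $1/\zeta(z)\ll_\eta|z|^\eta$ and
$$m_A(z):=\frac1{\zeta(z)}-\sum_{a\leqslant A}\frac{\mu(a)}{a^z}\ll_\eta A^{\Theta-\Re z+\eta}|z|^\eta.$$
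This is Littlewood's argument (\cite[\S\S14.2, 14.25]{Ti}) with $\Theta$ in place of $\frac12$.
\item[(F4)] Let $\cE$ be real, measurable and of polynomial growth. Suppose that $\int_1^\infty\cE(Y)Y^{-w-1}dY$ continues meromorphically to a neighbourhood of $\Re w\geqslant\sigma_0$, with a pole on the line $\Re w=\sigma_0$ and no pole on $[\sigma_0,\infty)$. Then $\cE(Y)=\Omega_\pm(Y^{\sigma_0})$ (Landau; \cite[\S15.1]{MV2}).
\end{itemize}

\section{An estimate uniform in the conductor}

Let $L(\Sym^2E,s):=\zeta^{(N)}(2s-2)\sum a_{n^2}n^{-s}$, and let $\gamma$ be Euler's constant. Put
$$\widetilde L(s):=L(\Sym^2E,2s)\prod_{p\nmid2N}\left(1-\frac{p^{2-4s}}{p+1}\right),$$
$$\alpha:=c_N\widetilde L(1),\qquad\beta:=c_N\widetilde L'(1)+\alpha\left(\log\frac N{4\pi^2}-2\gamma-1\right).$$
The object of this paper is
$$\cE(Y):=\sum_{d\in\D,\ |d|\leqslant Y}L'_d(E,1)-\alpha Y\log Y-\beta Y.$$

\begin{theorem}\label{uniform}
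For every $E/\Q$ and $Y\geqslant1$ we have $\cE(Y)\ll_\eps\|f\|_\infty N^{1/2+\eps}Y^{3/4+\eps}$. If $N$ is squarefree then $\cE(Y)\ll_\eps(NY)^{3/4+\eps}$.
\end{theorem}

\begin{remark}
For squarefree $N$ one has $\alpha\gg N^{-\eps}$. The error is therefore $o(\alpha Y)$ for $N\leqslant Y^{1/3-\eps}$, where \cite{RT} requires $N\leqslant Y^{1/76-\eps}$.
\end{remark}

\begin{remark}
The function $\widetilde L$ is printed in \cite{RV,RT} with an extra factor $\zeta^{(N)}(4s-2)/\zeta^{(N)}(2s)$. The computation below shows that this factor should be removed. This affects $\beta$ but not $\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{uniform}]
The second claim follows from the first and the bound $\|f\|_\infty\ll N^{1/4+\eps}$ of \cite{KNS}. Note that $\|f\|_\infty\gg1$, since $a_1=1$. By Theorem \ref{gz},
$$L'_d(E,1)=\frac1{\pi i}\int_{(1/2+\eps)}\Gamma(s)^2\left(\frac{N|d|}{4\pi^2}\right)^sL^{(N)}(1+2s,\chi_d)\sum_n\frac{a_nr_d(n)}{n^{1+s}}\,ds.$$
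We have $2r_d(n)=\#\{(u,v)\in\Z^2:u^2+|d|v^2=4n\}$, except for a factor $3$ when $d=-3$, which costs $O(N^{1/2+\eps})$. As in \cite{RV}, we separate the terms with $v=0$.

\smallskip\noindent\textbf{Estimate of the terms $v\ne0$.}
Restrict $n$ to a range $X\leqslant n<2X$. For $k>0$, let $b(k)$ be the sum of $a_nn^{-1-s}$ over the pairs $(n,u)$ with $4n-u^2=k$. It is the $k$-th Fourier coefficient of
$$\sum_{X\leqslant n<2X}a_nn^{-1-s}e(4nt)\times\sum_{u^2\leqslant8X}e(-u^2t).$$
By (F1) and Parseval's formula, $\sum_k|b(k)|^2\ll|s|^2\|f\|_\infty^2X^{-1/2-\eps}$. The integer $k=|d|v^2$ determines $d$ and $|v|$, and there are $O(\sqrt{XY})$ such $k\leqslant8X$ with $|d|\leqslant Y$. Cauchy's inequality gives
$$\sum_{d,v}|b(|d|v^2)|\ll|s|\,\|f\|_\infty Y^{1/4}X^{-\eps/2}.$$
Summing over dyadic $X$ and integrating in $s$, we get $O(\|f\|_\infty(NY)^{1/2+\eps}Y^{1/4})$.

\smallskip\noindent\textbf{Contribution of the terms $v=0$.}
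The sum over $n$ is now $\sum a_{n^2}n^{-2-2s}$, and we move to $\Re s=\frac14$. The indicator function of $\D'$ is the average of the real characters $\psi$ modulo $4N$. The function $\psi_m(d):=\psi(d)\leg dm$ is a real character modulo $8Nm$. When $(m,N)=1$, it is principal exactly when $\psi$ is principal and $m$ is a square. From $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$ and the P\'olya--Vinogradov inequality,
$$\sum_{d\in\D,\ |d|\leqslant x}\chi_d(m)=\mathbf 1_{m=\square}\,\frac{c_N}2\,x\prod_{p\mid m,\ p\ne2}\frac p{p+1}+O\big(x^{1/2}(Nm)^{1/4+\eps}\big).$$
After partial summation, the error contributes $O(N^{1/2+\eps}Y^{3/4})$. The main term contributes
$$\frac{c_N}{2\pi i}\int_{(1/4)}\Gamma(s)^2\left(\frac N{4\pi^2}\right)^s\widetilde L(1+s)\frac{Y^{1+s}}{1+s}\,ds.$$
Move to $\Re s=-\frac14$, where the convexity bound gives $\widetilde L(1+s)\ll N^{1/2+\eps}|s|$. The residue at $s=0$ is $\alpha Y\log Y+\beta Y$, and the new integral is $O(N^{1/4+\eps}Y^{3/4})$.
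\end{proof}

From now on $E$ is fixed, and implied constants may depend on it.

\section{An exact formula for the height}

\subsection{Local heights}

Put $\mathcal L_d:=\frac12\log|d|+\frac{L'}L(1,\chi_d)$ and $\Delta:=y^2(\partial_x^2+\partial_y^2)$.

\begin{proposition}\label{geom}
There are a constant $C$, a linear form $\ell$ on $J_0(N)(\Q)\otimes\C$ and a smooth function $\Psi\in L^2(\Gamma_0\backslash\mathfrak H)$ with
\begin{equation}\label{lap}
\Delta\Psi=\frac{2\pi y^2|f|^2}{(f,f)}-\frac6\nu,
\end{equation}
such that, for all but finitely many $d\in\D$,
$$\frac{h_d\hat h(P_d)}\delta=h_d\left(\frac6\nu\mathcal L_d+C\right)+2^{-\omega(N)}\Tr_d\Psi+\ell(y_d).$$
\end{proposition}

\begin{proof}
Let $j:X_0(N)\to\mathbb P^1$ be the modular invariant. The $\Q$-divisor
$$D:=\frac1\delta\Phi^*(O)-\frac1\nu j^*(\infty)$$
has degree $0$ and is defined over $\Q$. Discard $d=-3$ and the finitely many $d$ for which $\mathcal Z_d$ meets $\Phi^{-1}(O)$. Write $\Av$ for the average over the Heegner points of discriminant $d$. They form a set that is stable under $\mathrm{Gal}(\overline\Q/\Q)$.

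Let $\mathfrak X$ be a regular model of $X_0(N)$ over $\Z$, obtained by resolving the singular points of the Katz--Mazur model. Let $\mathfrak h_v$ be N\'eron's local heights on $E$ (\cite[Ch.~VI]{Si}), and $\mathfrak h_{D,v}$ his local heights for $D$ (\cite{Gr}). Thus $\mathfrak h_{D,\infty}$ is harmonic with logarithmic singularities along $D$. At a prime $p$, $\mathfrak h_{D,p}$ is $\log p$ times the intersection number with $\overline D+V_p$, where the vertical $\Q$-divisor $V_p$ makes this sum orthogonal to the components of the fibre. We take $V_p=0$ for $p\nmid N$. Then
\begin{equation}\label{local}
\sum_v\Av(\mathfrak h_v\circ\Phi)=\hat h(P_d),\qquad\sum_v\Av(\mathfrak h_{D,v})=\frac{\ell(y_d)}{h_d}+\text{constant},
\end{equation}
where $\ell$ is a multiple of the N\'eron--Tate pairing with the class of $D$. It remains to average $g_v:=\delta^{-1}\mathfrak h_v\circ\Phi-\mathfrak h_{D,v}$.

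\smallskip\noindent\textbf{Finite places.}
Singular moduli are algebraic integers, so Heegner points do not meet the cusps on $\mathfrak X$. If $p\nmid N$, then $\Phi$ extends to a finite morphism of the smooth models over $\Z_p$. The projection formula shows that $g_p$ vanishes at Heegner points.

Let $p\mid N$. Since $p$ is unramified in $\mathbb H_d$, the Heegner points give sections of the smooth locus of $\mathfrak X$ over $\Z_p^{\rm nr}$. On that locus $\Phi$ extends to a morphism to the N\'eron model of $E$. For $P\in E(\Q_p^{\rm nr})$, the difference $\mathfrak h_p(P)-(\overline P\cdot\overline O)\log p$ depends only on the component that $P$ meets. The horizontal intersection numbers therefore cancel in $g_p$, and its value at a Heegner point depends only on the component of the fibre of $\mathfrak X$ that the point meets.

By \cite[Ch.~III, \S3]{GZ}, Heegner points reduce to ordinary points, smooth on the Katz--Mazur model, of the two components that contain the cusps $\infty$ and $0$. The Atkin--Lehner involution at $p$ exchanges these components and preserves $\mathcal Z_d$. So half of the points meet each one, and $\Av(g_p)$ is independent of $d$.

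\smallskip\noindent\textbf{The infinite place.}
The function $g_\infty$ is smooth on $\mathfrak H$ and equals $\nu^{-1}\log|j|+O(1)$ near the cusps. Away from $O$, the Euclidean Laplacian of $\mathfrak h_\infty$ is $2\pi$ divided by the area of $E(\C)$. Hence $\Delta g_\infty=2\pi y^2|f|^2/(f,f)$. Let $\Delta_{12}$ be the discriminant form and put
$$\Psi:=g_\infty+\nu^{-1}\log(y^6|\Delta_{12}|).$$
Then \eqref{lap} holds. At each cusp $\Psi$ grows like $\log y$, so it is square integrable. Finally, Kronecker's limit formula gives $\Av\log(y^6|\Delta_{12}|)=-6\mathcal L_d+\text{constant}$. Together with \eqref{local}, this proves the proposition.
\end{proof}

\subsection{Spectral expansion}

Let $(u_j)$ be an orthonormal basis of Maass cusp forms on $\Gamma_0$, with $\Delta u_j=-t_ju_j$, that are eigenfunctions of the $T_p$ for $p\nmid N$. Put
$$R(s):=\kappa_NL_\infty(s)\zeta(2s)\prod_{p\mid N}(1+p^{-s}).$$

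\begin{proposition}\label{spec}
For all but finitely many $d\in\D$,
$$L'_d(E,1)=\Res_{s=1}H^*(s)\Lambda_s(d)+\sum_{\xi\in\mathcal X}\frac1{4\pi i}\int_{(1/2)}H_\xi(s)\Lambda_{s,\xi}(d)\,ds+\sum_jb_j\frac{\Tr_du_j}{\sqrt{|d|}}+\frac{\ell_0(y_d)}{\sqrt{|d|}},$$
where the linear form $\ell_0$, the numbers $b_j$ and the functions $H^*,H_\xi$ do not depend on $d$. Moreover:
\begin{enumerate}
\item[(i)] $b_j$ decays faster than any power of $t_j$, and $L_\infty H_\xi$ is continuous and of rapid decay on $\Re s=\frac12$;
\item[(ii)] $H:=H_1$ is meromorphic, has a double pole at $1$ and satisfies $H(s)=H(1-s)$, and $H^*(s)-H(s)$ is a constant multiple of $1/(s-1)$;
\item[(iii)] in $-\frac12<\Re s\leqslant\frac12$, the product $HR$ has rapid decay and is holomorphic apart from a double pole at $0$;
\item[(iv)] $HR$ has no zero in $-\frac12<\Re s<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
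We use the spectral theory of \cite{Iw2}. For a cusp $\mathfrak a$ put $I_{\mathfrak a}(s):=\int_{\Gamma_0\backslash\mathfrak H}|f|^2E_{\mathfrak a}(z,s)\,dx\,dy$. In $\Re s\geqslant\frac12$ this function has rapid decay in vertical strips. Its only pole there is a simple one at $1$, of residue $3(f,f)/\pi\nu$.

Both $\Psi$ and $\Delta\Psi$ lie in $L^2$. Apart from the constant term, the spectral coefficients of $\Psi$ are thus those of \eqref{lap} divided by the eigenvalue. They decay rapidly, so the expansion converges locally uniformly. Insert it in Proposition \ref{geom} and apply Theorem \ref{gz}. The constant term only changes $C$, and the cusp forms give the sum over $j$. The continuous spectrum gives
\begin{equation}\label{cont}
\frac1{4\pi i}\int_{(1/2)}\frac{64\pi^3}{s(s-1)}\,\frac{\Tr_d\mathcal K_s}{2^{\omega(N)}\sqrt{|d|}}\,ds,\qquad\mathcal K_s:=\sum_{\mathfrak a}I_{\mathfrak a}(1-s)E_{\mathfrak a}(\cdot,s)=\mathcal K_{1-s}.
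\end{equation}

\smallskip\noindent\textbf{Traces of Eisenstein series.}
The class of the cusp $-k/m$, with $(m,k)=1$, is determined by $c=(m,N)$ and by the unit $u=km/c$ modulo $g_c:=(c,N/c)$. Its width is $N/cg_c$. For a character $\chi$ modulo $g_c$, put $E_{c,\chi}:=\sum_u\chi(u)E_{(c,u)}$, and let $I_{c,\chi}$ be the mean over $u$ of $\bar\chi(u)I_{(c,u)}$. Then $\mathcal K_s=\sum_{c,\chi}I_{c,\chi}(1-s)E_{c,\chi}(\cdot,s)$.

Fix a root $r$ of $d$, and let $Q=[q,B,C]$ run over the classes with $B\equiv r\bmod2N$. The lattices $L_Q=\Z+\Z z_Q$ represent the ideal classes, and $\Z+\Z Nz_Q=\mathfrak nL_Q$ for a fixed primitive ideal $\mathfrak n$ of norm $N$. The pairs $(Q,\pm(m,k))$ correspond bijectively to the primitive integral ideals $\mathfrak b=(mz_Q+k)L_Q^{-1}$. Under this bijection, $c$ is the norm of $\mathfrak b+\mathfrak n$, and
$$\mathrm N\mathfrak b=qk^2-Bkm+Cm^2,\qquad\frac{\Im z_Q}{|mz_Q+k|^2}=\frac{\sqrt{|d|}}{2\,\mathrm N\mathfrak b},\qquad\frac{\mathrm N\mathfrak b}c\equiv-ru\bmod g_c.$$
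The sum over $\mathfrak b$ is an Euler product. Evaluating it and summing over $r$ gives
$$\Tr_dE_{c,\chi}(\cdot,s)=2^{\omega(N)}\theta_\chi(d)\left(\frac{g_c\sqrt{|d|}}{2N}\right)^s\frac{L(s,\chi)L^{(N)}(s,\chi\chi_d)}{L^{(N)}(2s,\chi^2)}.$$
This vanishes for odd $\chi$. If $\chi$ is induced by $\xi\in\mathcal X$, it is $\sqrt{|d|}\,\Lambda_{s,\xi}(d)$ times a function of $s$ alone, because $\chi_d(p)=1$ for $p\mid N$. This defines the $H_\xi$ and proves (i). Writing $I_c$ for $I_{c,\chi}$ with $\chi$ principal, we get
\begin{equation}\label{HR}
H(s)R(s)=\frac{64\pi^3\kappa_N}{s(s-1)}\sum_{c\mid N}I_c(1-s)\left(\frac{g_c}{2N}\right)^s\zeta^{(g_c)}(s).
\end{equation}

\smallskip\noindent\textbf{Symmetry and poles.}
The series $E_{c,\chi}(\cdot,s)$ has $T_p$-eigenvalue $\bar\chi(p)p^s+\chi(p)p^{1-s}$. For generic $s$, the principal characters therefore give the component of $\mathcal K_s$ with eigenvalues $p^s+p^{1-s}$. By \eqref{cont}, $H(s)=H(1-s)$.

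The leading term of \eqref{HR} at $s=0$ comes from the $2^{\omega(N)}$ divisors with $g_c=1$. It gives $H(s)\sim192\pi^{3/2}(f,f)/\nu s^2$, and (iii) follows. Since $\Lambda_1(d)=\sqrt\pi\,h_d/\sqrt{|d|}$,
$$\Res_{s=1}H(s)\Lambda_s(d)=\frac{32\pi^2(f,f)}{\sqrt{|d|}}\,h_d\left(\frac6\nu\mathcal L_d+\text{constant}\right).$$
This is the contribution of the first term of Proposition \ref{geom}, up to a constant multiple of $\Lambda_1(d)$. The formula and (ii) follow.

\smallskip\noindent\textbf{Non-vanishing.}
Let $-\frac12<\Re s<0$. Then $\zeta(s)\ne0$. Also
$$I_N(1-s)=(4\pi)^{s-2}\Gamma(2-s)\sum a_n^2n^{s-2}\neq0,$$
as the series is an absolutely convergent Euler product with non-zero factors.

By \cite[\S3.4, Proposition 3.12]{NPS}, each $I_c$ is likewise an Euler product with non-negative coefficients. Its factor at $p$ depends only on $v_p(c)$, and equals that of $I_N$ unless $2v_p(c)=v_p(N)>0$. In that case the factor of $I_N$ is $1$, and that of $I_c(1-s)$ is $\omega_p(p^s)$ for a power series $\omega_p$ with non-negative coefficients. All the $I_c$ have the same residue at $1$, so $\omega_p(1)=1$. Put $\omega_p:=0$ when $v_p(N)$ is odd. The sum in \eqref{HR} then factors, each local sum telescopes, and we obtain
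$$2^{-s}\zeta(s)I_N(1-s)\prod_{p^n\|N}p^{-s(\lfloor n/2\rfloor+1)}\big(2+(p^s-1)\omega_p(p^s)\big).$$
Since $|p^s-1|<2$ and $|\omega_p(p^s)|\leqslant1$, this proves (iv).
\end{proof}

\section{Averages over the discriminants}

\subsection{Setting up}

In this section $b$ is squarefree and prime to $2N$, and $0<\eps<\frac1{10}$. Put
$$\Sigma_b(\bc;X):=\sum_{d\in\D',\ |d|\leqslant X}\leg db\bc(d),\qquad\Sigma^\flat(\bc;Y):=\sum_{d\in\D,\ |d|\leqslant Y}\bc(d).$$

\begin{lemma}\label{sieve}
If $\bc$ is a Hecke sequence and $\lambda_a:=\prod_{p\mid a}\lambda_p$, then
$$\Sigma^\flat(\bc;Y)=\sum_{(abg,2N)=1}\mu^2(abg)\frac{\mu(a)\lambda_a}{bg}\,\Sigma_b\left(\bc;\frac Y{a^2b^2g^4}\right).$$
In particular, an error $O(b^{1/2+\eps}X^{1/4+\eps})$ in $\Sigma_b(\bc;X)$, valid for all $X>0$, contributes to $\Sigma^\flat(\bc;Y)$ at most
$$O\bigg(Y^{1/4+\eps}\sum_{(a,2N)=1}\mu^2(a)|\lambda_a|a^{-1/2-2\eps}\bigg).$$
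\end{lemma}

\begin{proof}
By \eqref{hecke},
$$\mathbf 1_{p^2\nmid d}\,\bc(d)=\bc(d)-\lambda_p\bc(d/p^2)+\frac1p\leg{d/p^2}p\bc(d/p^2)+\frac1p\bc(d/p^4).$$
The operations that occur here for one prime commute with those for any other prime. Apply the identity for all $p\nmid2N$.
\end{proof}

\begin{lemma}\label{pv}
Let $\theta$ be a function of period $4N$ with $|\theta|\leqslant1$. Let $\mathfrak m$ be the mean value of the periodic function $\theta(d)\leg dbW_h(d;q)$. Then, uniformly in $h$ and $X>0$,
$$\sum_{0<-d\leqslant X}\theta(d)\leg dbW_h(d;q)=\mathfrak mX+O\big((bq)^{1/2+\eps}\big).$$
\end{lemma}

\begin{proof}
The Fourier coefficient of $W_h(\cdot;q)$ at $t\in\frac1{4q}\Z/\Z$ is the Gauss sum
$$\frac1{4q}\sum_{B\bmod2q}e\left(\frac{hB}{2q}-tB^2\right)\ll\mathrm{den}(t)^{-1/2},$$
where $\mathrm{den}(t)$ is the denominator of $t$.

Write $b=b_1b_2$ with $b_1=(b,q)$. Multiplying by $\leg d{b_1}$ imposes the condition $(B,b_1)=1$. Expanding this condition in additive characters gives a combination of functions $W_{h'}(d;q)$, with coefficients of total size at most $2^{\omega(b)}$. Next, $b_2$ is prime to $4q$, and the Fourier coefficients of $\leg\cdot{b_2}$ have modulus at most $b_2^{-1/2}$. Finally, multiplying by $\theta$ changes denominators by bounded factors.

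So the summand has period $4Nbq$ and Fourier coefficients $O(2^{\omega(b)}\mathrm{den}(t)^{-1/2})$. Summing geometric series, the error is $\ll2^{\omega(b)}\sum_{n\mid4Nbq}n^{1/2}\log2n$.
\end{proof}

\subsection{The cuspidal terms}

The next bound amounts to square-root cancellation. For holomorphic forms of half-integral weight and level $4$, a smoothed analogue was obtained by a different method in \cite{JLLRW}.

\begin{proposition}\label{cusp}
We have $\Sigma^\flat(|d|^{-1/2}\ell_0(y_d);Y)\ll Y^{1/4+\eps}$ and $\Sigma^\flat(|d|^{-1/2}\Tr_du_j;Y)\ll t_j^{O(1)}Y^{1/4+\eps}$.
\end{proposition}

\begin{proof}
The $T_p$ act semisimply on $J_0(N)(\Q)\otimes\C$, with eigenvalues of modulus at most $2\sqrt p$. So we may assume that $\ell_0$ is an eigenvector. The sum over $a$ in Lemma \ref{sieve} then converges. For $u_j$ it is $\ll t_j^{O(1)}$, by the Rankin--Selberg bound. By partial summation it is enough to prove
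\begin{equation}\label{goal}
\Sigma_b(\ell_0(y_d);X)\ll b^{1/2+\eps}X^{3/4+\eps},\qquad\Sigma_b(\Tr_du_j;X)\ll t_j^{O(1)}b^{1/2+\eps}X^{3/4+\eps}.
\end{equation}
The first bound follows from Theorem \ref{gkz} and (F1), on expanding $\mathbf 1_{\D'}(d)\leg db$ in additive characters.

For the second we omit the factors $t_j^{O(1)}$. Put $\phi(z):=y^6u_j(z)/E_\infty(z,6)=\sum_h\phi_h(y)e(hx)$, so that $u_j$ is the Poincar\'e series of $\phi$. The invariant function $u_j/E_\infty(\cdot,6)$ and its covariant derivatives decay rapidly at every cusp. Three integrations by parts in $x$ give
$$(y\partial_y)^i\phi_h(y)\ll(1+|h|)^{-3}\min(y,1/y)^3\qquad(0\leqslant i\leqslant2).$$
By unfolding, $\int_0^\infty\phi_0(y)y^{-2}dy=0$ and
$$\Tr_du_j=\sum_{N\mid q}\sum_hW_h(d;q)\,\phi_h\big(\sqrt{|d|}/2q\big).$$
Apply Lemma \ref{pv} with $\theta=\mathbf 1_{\D'}$, and sum by parts. The errors total
$$\ll\sum_q(bq)^{1/2+\eps}\min(1,\sqrt X/q)^3\ll b^{1/2+\eps}X^{3/4+\eps}.$$

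The mean value vanishes unless $b\mid q$. For $q=Nbk$ it is
$$\mathfrak m_{h,k}=\frac1{4q}\sum_{B\bmod2q,\ (B,2Nb)=1}e\left(\frac{hB}{2q}\right).$$
This is bounded, it vanishes unless $k\mid h$, and $\mathfrak m_{0,k}$ does not depend on $k$. With $T=\sqrt x/2Nb$, the mean values contribute
$$\int_0^X\sum_{k\geqslant1}\sum_{k\mid h}\mathfrak m_{h,k}\,\phi_h(T/k)\,dx.$$
The terms with $h\ne0$ in the integrand total $O(\min(T,1/T))$. The function $t\mapsto\phi_0(1/t)$, extended by zero to $t\leqslant0$, has integral zero and two integrable derivatives. Poisson's formula for $T\geqslant1$, and the trivial bound for $T<1$, give $\sum_k\phi_0(T/k)\ll\min(1,1/T)$. So the integrand is $O(T^{-1/2})$, and the integral is $O(b^{1/2}X^{3/4})$. This proves \eqref{goal}.
\end{proof}

\subsection{The continuous spectrum}

Put
$$\cP(s):=\prod_{p\nmid2N}(1-p^{-2})\left(1-\frac{p^{-2s}}{p+1}\right)=:\frac{\cQ(s)}{\zeta(1+2s)},\qquad M(s;Y):=R(s)\cP(s)\frac{2Y^{(s+1)/2}}{s+1}.$$
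The identity
$$1-\frac{p^{-2s}}{p+1}=(1-p^{-1-2s})\left(1+\frac1{(p+1)(p^{1+2s}-1)}\right)$$
shows that the Euler product $\cQ$ converges absolutely and has no zero in $\Re s>-\frac12$. Main terms of the shape below are familiar from \cite{GH}.

\begin{lemma}\label{eis}
Put $M_b(s;X):=R(s)\varphi(b)b^{-1-s}\,2X^{(s+1)/2}/(s+1)$. For $\frac12\leqslant\Re s\leqslant\frac54$, $s\ne\frac12$ and all $X>0$,
$$\Sigma_b(\Lambda_{s,\xi};X)=\mathbf 1_{\xi=1}\big(M_b(s;X)+M_b(1-s;X)\big)+O\big(|L_\infty(s)||s|^{O(1)}b^{1/2+\eps}X^{1/4+\eps}\big).$$
\end{lemma}

\begin{proof}
Put $K(z):=e^{z^2}/z$. By \eqref{fe} and Cauchy's theorem,
$$\Lambda_{s,\xi}(d)=\frac1{2\pi i}\int_{(3/2+2\eps)}\big(\Lambda_{z,\xi}(d)K(z-s)+\iota_\xi\Lambda_{z,\bar\xi}(d)K(z-1+s)\big)dz.$$
Insert \eqref{defLambda}, apply Lemma \ref{pv} for each $q$, and sum by parts. The errors are summable over $q$ on this line, and by Stirling's formula they give the stated bound.

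If $\xi\ne1$, all the mean values vanish. Indeed, for $t$ prime to $2Nbq$, the substitution $d\mapsto t^2d$ multiplies the summand by $\bar\xi(t)$ or $\xi(t)$.

If $\xi=1$, the mean values factor over the primes. With $x=p^{-z}$, the mean over $\D'$ of $L_p(x;d)$ is $(1-x^2)^{-1}$ for $p\nmid N$, and $(1-x)^{-1}$ for $p\mid N$. For $p\mid b$, the mean of $\leg dpL_p(x;d)$ is $(1-1/p)x(1-x^2)^{-1}$. So the mean values contribute
$$\frac1{2\pi i}\int_{(3/2+2\eps)}M_b(z;X)\big(K(z-s)+K(z-1+s)\big)dz.$$
Move to $\Re z=-\frac12+2\eps$, where the integral is within the stated error. The pole of $R$ at $\frac12$ is cancelled, because $K$ is odd. The poles at $s$ and $1-s$ give the main terms.
\end{proof}

\begin{proposition}\label{line}
For $\Re s=\frac12$ and $s\ne\frac12$,
$$\Sigma^\flat(\Lambda_{s,\xi};Y)=\mathbf 1_{\xi=1}\big(M(s;Y)+M(1-s;Y)\big)+O\big(|L_\infty(s)||s|^{O(1)}Y^{1/4+\eps}\big).$$
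\end{proposition}

\begin{proof}
Insert Lemma \ref{eis} in Lemma \ref{sieve}, noting that $|\lambda_p|\leqslant2p^{-1/2}$. For $z\in\{s,1-s\}$, the terms $M_b(z;\cdot)$ give an absolutely convergent Euler product with factors
\begin{equation}\label{euler}
1-(p^{z-1}+p^{-z})p^{-1-z}+(p-1)p^{-3-2z}+p^{-3-2z}=(1-p^{-2})\left(1-\frac{p^{-2z}}{p+1}\right).
\end{equation}
This product is $\cP(z)$.
\end{proof}

\subsection{The neighbourhood of $s=1$}

Here $\lambda_p$ is close to $1$, so we need cancellation from $\mu(a)$. We adapt the treatment of squarefree numbers by H.~L.~Montgomery and R.~C.~Vaughan (\cite{MV1}). Put
$$U_s(w):=\zeta(2w+1-s)\sum_{d\in\D}\Lambda_s(d)|d|^{-w}=:\sum_{n\geqslant1}\upsilon_s(n)n^{-w}.$$

\begin{lemma}\label{U}
For $0<\eta\leqslant\frac1{100}$, $|\Re s-1|\leqslant\eta$ and $X\geqslant1$,
$$\sum_{n\leqslant X}\upsilon_s(n)=\zeta(2)M(s;X)+(R\cQ)(1-s)\frac{X^{1-s/2}}{1-s/2}+O_\eta(X^{1/4+2\eta}).$$
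\end{lemma}

\begin{proof}
The sum equals $\sum_aa^{s-1}\Sigma^\flat(\Lambda_s;X/a^2)$. By Lemma \ref{sieve}, it has the form
$$\sum_k\sum_{b\mid k}g(k,b)\,\Sigma_b(\Lambda_s;X/k^2)$$
with $g$ multiplicative. Let the power of $t$ record $v_p(k)$, and let $x$ record that $p\mid b$. The generating series of $g$ at $p\nmid2N$ is
$$\frac{1-\lambda_pt+t^2/p+xt/p}{1-p^{s-1}t}=1-p^{-s}t+\frac{xt/p}{1-p^{s-1}t},$$
and at $p\mid2N$ it is $(1-p^{s-1}t)^{-1}$. Hence $g(k,b)\ll k^\eta/\rad(k)$.

Apply Lemma \ref{eis} with $\eps=2\eta$. The errors total $O(X^{1/4+2\eta})$, since $\sum_k2^{\omega(k)}\rad(k)^{-1/2}k^{-1/2-\eta}$ converges. The main terms give absolutely convergent Euler products. Their factors are those of $\cP(z)$, by \eqref{euler}, divided by $1-p^{s-2-z}$. These products are $\zeta(2)\cP(s)$ for $z=s$, and $\cQ(1-s)$ for $z=1-s$.
\end{proof}

\begin{proposition}\label{edge}
For small enough $\eta>0$ and $|s-1|\leqslant\eta$,
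$$\Sigma^\flat(\Lambda_s;Y)=M(s;Y)+\mathbf 1_{\Theta<1}M(1-s;Y)+O_\eta\big(Y^{\vartheta+O(\eta)}\big).$$
\end{proposition}

\begin{proof}
We start from
\begin{equation}\label{mob}
\Sigma^\flat(\Lambda_s;Y)=\sum_{a\leqslant\sqrt Y}\mu(a)a^{s-1}\sum_{n\leqslant Y/a^2}\upsilon_s(n).
\end{equation}
Lemma \ref{U} and trivial estimates give $M(s;Y)+O(Y^{1/2+O(\eta)})$. This settles the case $\Theta=1$.

Now let $\Theta<1$ and $4\eta\leqslant1-\Theta$. The function $\Sigma^\flat(\Lambda_s;Y)-M(s;Y)-M(1-s;Y)$ is holomorphic in $-\eta\leqslant\Re s\leqslant1+\eta$, since the poles at $\frac12$ cancel. It tends to $0$ at infinity and is invariant under $s\mapsto1-s$. By the maximum principle, it suffices to bound it on $\Re s=1+\eta$. Powers of $|s|$ below are absorbed by the factors $L_\infty(s)$ and $L_\infty(1-s)$. We may assume that $Y\in\frac12+\Z$. Split \eqref{mob} at a parameter $A\leqslant\sqrt Y$.

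\smallskip\noindent\textbf{Contribution of $a\leqslant A$.}
By Lemma \ref{U}, it is
$$\big(1-\zeta(2)m_A(2)\big)M(s;Y)+M(1-s;Y)-m_A(3-2s)(R\cQ)(1-s)\frac{Y^{1-s/2}}{1-s/2}+O(A^{1/2}Y^{1/4+2\eta}).$$
By (F3), the third term is $O(Y^{1/2}A^{\Theta-1+3\eta})$.

\smallskip\noindent\textbf{Contribution of $a>A$.}
Put $v:=w+(1-s)/2$ and $T:=(|s|Y)^{10}$. By Perron's formula, the contribution is
$$\frac1{2\pi i}\int_{2-iT}^{2+iT}U_s(w)\,m_A(2v)\,Y^w\frac{dw}w+O(1).$$
Expand $L(s,\chi_d)$ in its Dirichlet series. With the characters $\psi_m$ of Section 3, $U_s(w)/L_\infty(s)$ is the average over $\psi$ of
$$V(v):=\sum_{m\geqslant1}\frac{\psi_m(-1)L(v,\psi_m)}{m^s}\prod_{p\mid2Nm}(1-p^{-2v})^{-1}.$$
Write $m=m_1m_2^2$ with $m_1$ squarefree. The primitive character that induces $\psi_m$ has conductor $O(m_1)$, and it determines $m_1$ up to $O(1)$ choices. As $\Re s=1+\eta$, H\"older's inequality and (F2) show that the series converges for $\Re v\geqslant\frac12$, $v\ne1$. They also give
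$$V(v)\ll|v|^{1/2}\quad(|v-1|\geqslant\tfrac14),\qquad\int_{-T'}^{T'}|V(\tfrac12+it)|\,dt\ll T'^{1+\eta}\quad(T'\geqslant1).$$
Move the contour to $\Re v=\frac12$. The horizontal segments contribute $O(1)$. The only pole is at $v=1$, and by Lemma \ref{U} its residue is $\zeta(2)m_A(2)M(s;Y)$. By (F3), the new integral is $O(Y^{1/2+O(\eta)}A^{\Theta-1})$.

\smallskip\noindent\textbf{Choice of the parameter.}
The total error is $\ll(A^{1/2}Y^{1/4}+Y^{1/2}A^{\Theta-1})Y^{O(\eta)}$. For $A=Y^{1/4}$ the two terms are $Y^{3/8}$ and $Y^\vartheta$, and $\vartheta\geqslant\frac38$.
\end{proof}

\section{Asymptotic estimate of the height of Heegner points}

\begin{theorem}\label{main}
Let $E/\Q$ be an elliptic curve of any conductor and any analytic rank. For every $\eps>0$,
$$\sum_{d\in\D,\ |d|\leqslant Y}L'_d(E,1)=\alpha Y\log Y+\beta Y+\cE(Y)\qquad\text{with}\qquad\cE(Y)\ll_{E,\eps}Y^{(1+\Theta)/4+\eps}.$$
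Conversely, for every zero $\rho$ of $\zeta$ with $\Re\rho\geqslant\frac12$,
$$\cE(Y)=\Omega_\pm\big(Y^{(1+\Re\rho)/4}\big).$$
\end{theorem}

\begin{remark}
In particular $\cE(Y)\ll Y^{1/2+\eps}$ and $\cE(Y)=\Omega_\pm(Y^{3/8})$. For any one curve $E$, the bound $\cE(Y)\ll_\eps Y^{3/8+\eps}$ for all $\eps>0$ is equivalent to the Riemann hypothesis. The bound $\Theta\leqslant\frac78$ of the recent preprint \cite{Op}, which we do not use, would give $\cE(Y)\ll Y^{15/32+\eps}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Sum the formula of Proposition \ref{spec} over $d$, and apply Propositions \ref{cusp} and \ref{line}. The errors can be summed over the spectrum by (i). Using $H(s)=H(1-s)$, we obtain
\begin{equation}\label{split}
\sum_{d\in\D,\ |d|\leqslant Y}L'_d(E,1)=\mathsf{TP}_1+\mathsf{TP}_2+O(Y^{1/4+\eps}),
\end{equation}
where
$$\mathsf{TP}_1:=\Res_{s=1}H^*(s)\Sigma^\flat(\Lambda_s;Y),\qquad\mathsf{TP}_2:=\frac1{2\pi i}\int_{(1/2)}H(s)M(s;Y)\,ds.$$
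The substitution $s=2w-1$ gives
$$\mathsf{TP}_2=\frac1{2\pi i}\int_{(3/4)}G(w)Y^w\frac{dw}w,\qquad G(w):=\frac{2(HR\cQ)(2w-1)}{\zeta(4w-1)}.$$
By (iii) and (iv), the poles of $G$ in $\frac14<\Re w\leqslant\frac34$ are exactly $\frac12$ and the points $(1+\rho)/4$, where $\rho$ is a non-trivial zero of $\zeta$. The pole at $\frac12$ is simple, with residue $r_0:=\Res_{s=0}HR\cP$. Since $\cP(0)=0$, property (ii) shows that $H^*(s)(R\cP)(1-s)$ has a simple pole at $s=1$, and that
\begin{equation}\label{cancel}
\Res_{s=1}H^*(s)(R\cP)(1-s)=\Res_{s=1}(HR\cP)(1-s)=-r_0.
\end{equation}

\smallskip\noindent\textbf{The upper bound.}
Take $\eps$ small, and move the contour in $\mathsf{TP}_2$ to $\Re w=\vartheta+\eps$. By (F3) and (iii),
$$\mathsf{TP}_2=\mathbf 1_{\Theta<1}\,2r_0Y^{1/2}+O(Y^{\vartheta+\eps}).$$
Write $\mathsf{TP}_1$ as an integral over the circle $|s-1|=\eta$. Proposition \ref{edge} and \eqref{cancel} give
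$$\mathsf{TP}_1=\Res_{s=1}H^*(s)M(s;Y)-\mathbf 1_{\Theta<1}\,2r_0Y^{1/2}+O(Y^{\vartheta+\eps}).$$
The terms in $Y^{1/2}$ cancel. The remaining residue has the form $\alpha'Y\log Y+\beta'Y$, and Theorem \ref{uniform} forces $\alpha'=\alpha$ and $\beta'=\beta$.

\smallskip\noindent\textbf{Continuation of the Mellin transform.}
By the upper bound, $\mathcal M(w):=w\int_1^\infty\cE(Y)Y^{-w-1}dY$ is holomorphic for $\Re w>\frac12$. We apply the same transform to each term of \eqref{split}.

By Mellin inversion, $w\int_0^\infty\mathsf{TP}_2\,Y^{-w-1}dY=G(w)$ for $\frac12<\Re w<\frac34$. The part of this integral over $(0,1)$ is holomorphic for $\Re w<\frac34$. The transform of $\mathsf{TP}_1$ is
$$Z(w):=\Res_{s=1}\frac{H^*(s)U_s(w)}{\zeta(2w+1-s)}.$$
By Lemma \ref{U}, the function
$$U_s(w)-\frac{\zeta(2)(R\cP)(s)}{w-(1+s)/2}-\frac{(R\cQ)(1-s)}{w-1+s/2}$$
is holomorphic in both variables for $|s-1|<\frac1{100}$ and $\Re w>\frac13$. So $Z$ is meromorphic for $\Re w>\frac13$. Its poles lie among $1$, $\frac12$ and the zeros of $\zeta(2w)$.

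Near $(s,w)=(1,\frac12)$, the quotient $U_s(w)/\zeta(2w+1-s)$ differs from $(R\cP)(1-s)/(w-1+s/2)$ by a holomorphic function. By \eqref{cancel}, the polar part of $Z$ at $\frac12$ is $-r_0/(w-\frac12)$. This cancels the polar part of $G$.

Thus $\mathcal M$ is meromorphic for $\Re w>\frac13$, and $\mathcal M-G-Z$ is holomorphic for $\frac13<\Re w<\frac34$. Since $\zeta$ has no positive real zero, $\mathcal M$ has no real pole.

\smallskip\noindent\textbf{The lower bound.}
If $\rho$ is a zero with $\Re\rho\geqslant\frac12$, we have shown that
\begin{equation}\label{pole}
\zeta\left(\frac{1+\rho}2\right)\ne0\quad\Longrightarrow\quad\mathcal M\text{ has a pole at }\frac{1+\rho}4.
\end{equation}
Given $\rho$, put $\rho_0:=\rho$ and $\rho_{i+1}:=(1+\rho_i)/2$. The real parts increase and $\rho_i\to1$. So there is an $i$ such that $\rho_i$ is a zero and $\rho_{i+1}$ is not. Then $\mathcal M$ has a pole of real part at least $(1+\Re\rho)/4$, and (F4) completes the proof.
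\end{proof}

Smoothing, as in \cite{RV}, does not remove the oscillation.

\begin{corollary}\label{smooth}
Let $F\ne0$ be a smooth real function with compact support in $(0,\infty)$. Then
$$\sum_{d\in\D}L'_d(E,1)F\left(\frac{|d|}Y\right)-Y\int_0^\infty F(t)\big(\alpha\log(Yt)+\alpha+\beta\big)\,dt$$
is $O_{E,F,\eps}(Y^{(1+\Theta)/4+\eps})$ and $\Omega_\pm(Y^{3/8})$.
\end{corollary}

\begin{proof}
The difference equals $-\int\cE(Yt)F'(t)\,dt$, which gives the upper bound. Its transform in (F4) is $\widetilde F(w)\mathcal M(w)$ plus an entire function, where $\widetilde F(w):=\int F(t)t^{w-1}dt$.

By Selberg's theorem, $\zeta$ has $\gg T\log T$ distinct zeros $\rho$ on the critical line up to height $T$. By the Bohr--Landau theorem, $\zeta((1+\rho)/2)=0$ for only $O(T)$ of them (see \cite[Ch.~IX, X]{Ti}). As $\widetilde F$ is non-zero and of exponential type, $\widetilde F((1+\rho)/4)=0$ for only $O(T)$ of them. Apply \eqref{pole} and (F4) to any of the remaining zeros.
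\end{proof}

We return to heights through the Gross--Zagier formula.

\begin{corollary}\label{heights}
For every elliptic curve $E/\Q$ and every $\eps>0$,
$$\sum_{d\in\D,\ |d|\leqslant Y}\hat h_{\mathbb H_d}(P_d)=\frac\alpha{3\Omega_E}Y^{3/2}\log Y+\frac{\alpha+3\beta}{9\Omega_E}Y^{3/2}+O\big(Y^{(3+\Theta)/4+\eps}\big).$$
The remainder is $\Omega_\pm(Y^{(3+\Re\rho)/4})$ for every zero $\rho$ of $\zeta$ with $\Re\rho\geqslant\frac12$. In particular it is $\Omega_\pm(Y^{7/8})$.
\end{corollary}

\begin{proof}
By Theorem \ref{gz}, the remainder is $(2\Omega_E)^{-1}\int_1^Y\sqrt t\,d\cE(t)+O(1)$. Integration by parts gives the upper bound. The transform of the remainder in (F4) is $\mathcal M(w-\frac12)/(2\Omega_Ew)$, up to a function holomorphic for $\Re w>0$. The lower bound follows as in Theorem \ref{main}.
\end{proof}

\section{Analysis of the results}

\subsection{The origin of the exponent}
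The exponent does not depend on the curve. The arithmetic of $J_0(N)(\Q)$ enters only through $\ell_0(y_d)$, and that term sums to $O(Y^{1/4+\eps})$. The oscillation of size $Y^{3/8}$ is caused by the restriction to fundamental discriminants. This restriction puts the factor $1/\zeta(1+2s)$ into the mean value of $L(s,\chi_d)$, and so the factor $1/\zeta(4w-1)$ into $G$. At the resulting poles, the Rankin--Selberg series of $f$ is evaluated in its half-plane of absolute convergence. This is why no zero of an $L$-function of $E$ can cancel them.

\subsection{Dependence on the conductor}
We have not made the constant in Theorem \ref{main} explicit in $N$. By our method this would require a bound for the form of weight $3/2$ attached to the divisor $D$. When $N$ grows with $Y$, the estimate that we prove is Theorem \ref{uniform}, and we do not claim that its range $N\leqslant Y^{1/3-\eps}$ is optimal.

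\begin{thebibliography}{JLLRW}
\bibitem[Bo]{Bo} R.~E.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999); correction, ibid. 105 (2000).
\bibitem[BO]{BO} J.~H.~Bruinier, K.~Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010).
\bibitem[GH]{GH} D.~Goldfeld, J.~Hoffstein, \emph{Eisenstein series of $\frac12$-integral weight and the mean value of real Dirichlet $L$-series}, Invent. Math. 80 (1985).
\bibitem[Gr]{Gr} B.~H.~Gross, \emph{Local heights on curves}, in Arithmetic Geometry, Springer, 1986.
\bibitem[GKZ]{GKZ} B.~H.~Gross, W.~Kohnen, D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. 278 (1987).
\bibitem[GZ]{GZ} B.~H.~Gross, D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).
\bibitem[HB]{HB} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).
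\bibitem[Iw1]{Iw1} H.~Iwaniec, \emph{Topics in classical automorphic forms}, AMS, 1997.
\bibitem[Iw2]{Iw2} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., AMS, 2002.
\bibitem[JLLRW]{JLLRW} Y.-J.~Jiang, Y.-K.~Lau, G.-S.~L\"u, E.~Royer, J.~Wu, \emph{On Fourier coefficients of modular forms of half integral weight at squarefree integers}, arXiv:1602.08924.
\bibitem[Ju]{Ju} M.~Jutila, \emph{On mean values of $L$-functions and short character sums with real characters}, Acta Arith. 26 (1975).
\bibitem[KNS]{KNS} I.~Khayutin, P.~D.~Nelson, R.~S.~Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, Forum Math. Pi 12 (2024); arXiv:2207.12351.
\bibitem[MV1]{MV1} H.~L.~Montgomery, R.~C.~Vaughan, \emph{The distribution of squarefree numbers}, in Recent Progress in Analytic Number Theory, vol.~1, Academic Press, 1981.
\bibitem[MV2]{MV2} H.~L.~Montgomery, R.~C.~Vaughan, \emph{Multiplicative number theory I}, Cambridge Univ. Press, 2007.
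\bibitem[NPS]{NPS} P.~D.~Nelson, A.~Pitale, A.~Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. 27 (2014); arXiv:1205.5534.
\bibitem[Op]{Op} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026.
\bibitem[RT]{RT} G.~Ricotta, N.~Templier, \emph{Comportement asymptotique des hauteurs des points de Heegner}, J. Th\'eor. Nombres Bordeaux 21 (2009); arXiv:0807.2930.
\bibitem[RV]{RV} G.~Ricotta, T.~Vidick, \emph{Hauteur asymptotique des points de Heegner}, Canad. J. Math. 60 (2008); arXiv:math/0511439.
\bibitem[Si]{Si} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.
\bibitem[Te]{Te} N.~Templier, \emph{A non-split sum of coefficients of modular forms}, Duke Math. J. 157 (2011); arXiv:0902.2496.
\bibitem[TT]{TT} N.~Templier, J.~Tsimerman, \emph{Non-split sums of coefficients of $GL(2)$-automorphic forms}, Israel J. Math. 195 (2013); arXiv:1106.1139.
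\bibitem[Ti]{Ti} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem[Za]{Za} D.~Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627, Springer, 1977.
\end{thebibliography}

\end{document}
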